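\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{B^n}
\newcommand{\sn}{{\mathbb S}^{n-1}}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\gln}{\operatorname{GL}(n)}
\newcommand{\fpp}{\Pi^{*,s}_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\asym}{\operatorname{asym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\d}{\,\mathrm d}

\title{Affine fractional $L^p$ Sobolev inequalities for almost periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sharp Sobolev inequality is proved in which the smoothness of a function on $\R^n$ is measured only by the volumes of its sets of $L^p$ almost periods. It implies the affine fractional $L^p$ Sobolev inequality of Haddad and Ludwig and improves it by an unbounded factor. For all $0<s<1$ and $1<p<n/s$, it holds with a remainder term, the squared distance of the function from the affine images of its Schwarz symmetral. The exponent two is optimal.
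\end{abstract}

\maketitle

\section{Introduction}

Throughout, let $n\ge2$, $0<s<1$, $1<p<n/s$ and $q=np/(n-ps)$. The fractional $L^p$ Sobolev inequality reads
\begin{equation}\label{sob}
\|f\|_q^p\le\sigma\,[f]^p,\qquad [f]^p=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+ps}}\d x\d y,
\end{equation}
where $f\in L^q(\R^n)$ is real-valued and $\sigma=\sigma_{n,p,s}$ is the best constant. Non-zero functions in $L^q(\R^n)$ that give equality are called extremal. Symmetric decreasing extremal functions exist (see \cite{BMS}), and for $p=2$ they were found by Lieb \cite{Lieb}.

Affine Sobolev inequalities originate in the work of Zhang \cite{Zhang} and of Lutwak, Yang, and Zhang \cite{LYZ}. Their fractional form is due to Haddad and Ludwig \cite{HL}, who associated with $f$ the star-shaped set $\fpp f$ with gauge
\[
\|\xi\|_{\fpp f}^{ps}=\int_0^\infty t^{-ps-1}\,\|f(\cdot+t\xi)-f\|_p^p\d t
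\]
and proved that
\begin{equation}\label{hl}
\|f\|_q^p\le\sigma\,\cE(f)\le\sigma\,[f]^p,\qquad \cE(f)=n\omega_n^{\frac{n+ps}n}\,|\fpp f|^{-\frac{ps}n}.
\end{equation}
Here $|\cdot|$ denotes volume and $\omega_n$ is the volume of the unit ball $\B$. The first inequality in \eqref{hl} is an equality precisely for the linear images of extremal functions.

Since then, \eqref{hl} has been carried over to Besov spaces \cite{DLTYY}, to higher orders \cite{BG} and to Orlicz spaces \cite{LH}. Bullion-Gauthier \cite{BG} showed that $\cE(f)$ is comparable to the minimum of $[f\circ\phi]^p$ over $\phi\in\sln$. Thus, in the best position of $f$, the gain in \eqref{hl} is a bounded factor. Fan, Li, and Zhang \cite{FLZ} added a remainder term of optimal order to \eqref{hl} for $p=2$, using the explicit extremal functions. For the stability of the first order affine inequalities, see \cite{FLZ1,FLZ2,FLY}.

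We strengthen \eqref{hl} in two ways, both in the full range of $s$ and $p$. First, we replace the single set $\fpp f$ by one set for each scale. For $\lambda>0$, let
\[
P_\lambda f=\{z\in\R^n:\|f(\cdot+z)-f\|_p^p\le\lambda\}
\]
be the set of $L^p$ almost periods of $f$ at level $\lambda$, and define
\[
\cA(f)=\frac{n\omega_n^{\frac{n+ps}n}}{ps}\int_0^\infty|P_\lambda f|^{-\frac{ps}n}\d\lambda.
\]

\begin{theorem}\label{main}
For non-zero $f\in L^q(\R^n)$,
\begin{equation}\label{new}
\|f\|_q^p\le\sigma\,\cA(f)\le\sigma\,\cE(f).
\end{equation}
The first inequality is an equality precisely when $f=h\circ\phi$ with $h$ an extremal function of \eqref{sob} and $\phi\in\gln$. The quotient $\cE(f)/\cA(f)$ is unbounded on $C_c^\infty(\R^n)$, even among functions for which $\sigma\cA(f)/\|f\|_q^p$ is arbitrarily close to $1$.
\end{theorem}

Second, we show that this smaller energy still leaves room for a remainder term. Let $f^\star$ be the Schwarz symmetral of $|f|$, and set
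\[
\asym(f)=\|f\|_q^{-q}\,\inf\int_{\R^n}\big||f|^{q-1}f\pm(f^\star\circ\phi)^q\big|\d x,
\]
where the infimum is over both signs and all volume-preserving affine maps $\phi$.

\begin{theorem}\label{stab}
There is $c=c(n,p,s)>0$ such that
\begin{equation}\label{rem}
\big(1+c\,\asym(f)^2\big)\,\|f\|_q^p\le\sigma\,\cA(f)
\end{equation}
for all non-zero $f\in L^q(\R^n)$. The exponent $2$ cannot be lowered, even if $\cA(f)$ is replaced by $\cE(f)$ or by $[f]^p$.
\end{theorem}

By the last statement of Theorem \ref{main}, a small deficit in the first inequality of \eqref{new} does not bound the seminorm $[\,\cdot\,]$ of any volume-preserving affine image of $f$. This is why the distance in \eqref{rem} involves no smoothness. For the larger energy $\cE$ more is true. In Section \ref{sec_eucl} we show that the deficit in the first inequality of \eqref{hl} is comparable to the deficit in \eqref{sob} of the best linear image of $f$.

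Theorem \ref{stab} compares $f$ with $f^\star$ and not with an extremal function. It leaves only a Euclidean question about functions of one variable, namely how close $f^\star$ is to an extremal function. For $p=2$ this is answered in \cite{CFW}. For $p\ne2$ we obtain convergence to extremal functions, but no rate (Corollary \ref{cor}).

The inequalities \eqref{new} follow quickly from the Riesz rearrangement inequality, applied to level sets as in \cite{AL,FS,HL}. Most of our work concerns Theorem \ref{stab}. Its proof uses no explicit form, uniqueness or nondegeneracy of extremal functions. We show that the level sets of an almost extremal function grow at the rate found for extremal functions by Brasco, Mosconi, and Squassina \cite{BMS}. This allows us to apply Christ's sharpened Riesz inequality \cite{Christ} at every dyadic scale and to chain the resulting ellipsoids. The highest level sets need a separate argument. The reduction of a stability problem to symmetric functions follows the scheme of Cianchi, Fusco, Maggi, and Pratelli \cite{CFMP}. Quantitative Euclidean nonlocal P\'olya--Szeg\H o inequalities, also based on the Riesz inequality, are studied in \cite{QPS}.

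\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ that depends only on $n,p,s$, unless other dependencies are named, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. We set $\theta=ps/n$, so that $p/q=1-\theta$, and use the convention $0\cdot\infty=0$. The best constant in \eqref{sob} is the same on $L^q(\R^n)$, on $W^{s,p}(\R^n)$ and on $C_c^\infty(\R^n)$, as one sees by passing to $(|f|-\varepsilon)_+$ and by density.

\subsection{Symmetrization}
For a measurable set $A$ of finite volume, $A^\star$ is the centered ball of the same volume. For three such sets, let
\[
I(A,B,M)=\int_A1_B*1_M\d x,\qquad \cR(A,B,M)=I(A^\star,B^\star,M^\star)-I(A,B,M).
\]
The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} says that $\cR\ge0$. A triple of positive numbers is \emph{$\varepsilon$-admissible} if each is at most $1-\varepsilon$ times the sum of the other two, and the smallest is at least $\varepsilon$ times the largest. The following quantitative form of Burchard's description of the equality cases \cite{Burchard} is \cite[Theorem 1]{Christ}.

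\begin{theorem}[Christ]\label{christ}
If the radii $\alpha,\beta,t$ of $A^\star,B^\star,M^\star$ are $\varepsilon$-admissible, then there are a centered ellipsoid $D$ of volume $\omega_n$ and $x,y\in\R^n$ such that
\[
|A\sd(x+\alpha D)|+|B\sd(y+\beta D)|+|M\sd(x-y+tD)|\le C(n,\varepsilon)\,\cR(A,B,M)^{1/2}.
\]
\end{theorem}

\subsection{Ellipsoids and balls}
For an ellipsoid $E=x+D$ of volume $\omega_n$ with center $x$ and for $r>0$, set $E(r)=x+rD$. Then
\[
d_r(E,F)=r^{-n}\,|E(r)\sd F(r)|
\]
is a metric on these ellipsoids, invariant under volume-preserving affine maps. If $Q\in\sln$ is symmetric and positive definite, then
\begin{equation}\label{ell}
d_r(\B,x+Q\B)\asymp\min\{1,\,|x|/r+\|Q-\id\|\}.
\end{equation}
Indeed, by scaling we may take $r=1$. For $(x,Q)$ near $(0,\id)$, the radial function of $x+Q\B$ is $1+\langle x,\xi\rangle+\langle(Q-\id)\xi,\xi\rangle$ up to second order, and the $L^1(\sn)$ norm of the linear part is a norm of $(x,Q-\id)$. Elsewhere the left side of \eqref{ell} is continuous and positive, and it tends to $2\omega_n$ at infinity.

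It follows from \eqref{ell} that, for $E=x+D$, $F=y+D'$ and all $r,r'>0$,
\begin{equation}\label{scale}
d_{r'}(E,F)\lesssim\max\{1,r/r'\}\,d_r(E,F),\qquad d_{r'}(D,D')\lesssim d_r(E,F).
\end{equation}

\begin{lemma}\label{conc}
If $M=-M$, then Theorem \ref{christ} holds with $x=y$.
\end{lemma}

\begin{proof}
We may assume that $D=\B$. Let $\eta$ be the sum of the three errors. Since $M=-M$, the balls $\pm(x-y)+t\B$ have symmetric difference at most $2\eta$. By \eqref{ell}, we get $t^n\min\{1,|x-y|/t\}\lesssim\eta$. As $\beta$ and $t$ are comparable, replacing $y$ by $x$ increases the errors by at most $C(n,\varepsilon)\,\eta$.
\end{proof}

The volume of $\beta\B\cap(x+t\B)$ is a non-increasing Lipschitz function of $u=|x|$. For $|t-\beta|<u<t+\beta$, its derivative is $-\omega_{n-1}\ell^{\,n-1}$, where $\ell$ is the radius of the intersection of the two spheres. By Heron's formula,
\begin{equation}\label{heron}
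4u^2\ell^2=\big((t+\beta)^2-u^2\big)\big(u^2-(t-\beta)^2\big).
\end{equation}

\section{Almost Periods and Optimal Kernels}

By a \emph{kernel} we mean an even measurable function $k:\R^n\to[0,\infty]$ that is equimeasurable with $|z|^{-n-ps}$. For a kernel $k$, set
\[
[f]_k^p=\int_{\R^n}\int_{\R^n}|f(x)-f(y)|^p\,k(x-y)\d x\d y.
\]
If $\phi$ is an invertible affine map with linear part $L$ and $J=|\det L|$, then
\begin{equation}\label{cov}
(f,k)\mapsto(J^{1/q}f\circ\phi,\;J^{1+\theta}k\circ L)
\end{equation}
takes kernels to kernels and preserves $\|f\|_q$, $[f]_k$ and $\asym(f)$.

Let $f\in L^q(\R^n)$ be non-zero, and put $G(z)=\|f(\cdot+z)-f\|_p^p$. Choose $\varepsilon>0$ and a bounded set $A$ of positive volume on which $|f|\ge2\varepsilon$. The volume of $(A+z)\cap\{|f|>\varepsilon\}$ tends to $0$ as $|z|\to\infty$. Hence $\liminf_{|z|\to\infty}G(z)>0$. In particular, $\fpp f$ is bounded, and so is $P_\lambda f$ for small $\lambda$.

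\begin{lemma}\label{kernel}
We have $\cA(f)=\inf_k\,[f]_k^p$, where $k$ runs through all kernels.
\end{lemma}

\begin{proof}
For a kernel $k$ and a measurable set $P$,
\begin{equation}\label{bath}
\int_{\R^n\setminus P}k\d z\ge\int_0^\infty\big(|\{k>\tau\}|-|P|\big)_+\d\tau=\frac{\omega_n^{1+\theta}}\theta\,|P|^{-\theta}.
\end{equation}
Taking $P=P_\lambda f$ and integrating over $\lambda$ gives $[f]_k^p=\int Gk\d z\ge\cA(f)$.

Conversely, let $H$ be obtained by rounding the positive finite values of $G$ up to integer powers of $1+\varepsilon$, and set
\[
v(z)=|\{w:H(w)<H(z)\}|+|\{w:H(w)=H(z),\ |w|\le|z|\}|.
\]
If $\{H<\lambda\}$ has finite volume, then $v$ takes Lebesgue measure on $\{H=\lambda\}$ to Lebesgue measure on the interval from $|\{H<\lambda\}|$ to $|\{H\le\lambda\}|$. Since $\{H\le\lambda\}$ has finite volume for some $\lambda>0$, these intervals tile $(0,\infty)$ up to a countable set. Hence $k=(v/\omega_n)^{-1-\theta}$ is a kernel, and it gives equality in \eqref{bath} for every $P=\{H\le\lambda\}$. As $\{H\le\lambda\}\supseteq P_{\lambda/(1+\varepsilon)}f$, we obtain $[f]_k^p\le\int Hk\d z\le(1+\varepsilon)\cA(f)$.
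\end{proof}

By Lemma \ref{kernel} and \eqref{cov}, the quotient $\cA(f)/\|f\|_q^p$ is invariant under all invertible affine maps.

If $|\fpp f|>0$, let $K$ be the dilate of $\fpp f$ of volume $\omega_n$, and let $\rho_K=\|\cdot\|_K^{-1}$ be its radial function. Then $\rho_K^{n+ps}$ is a kernel, and polar coordinates give, as in \cite{HL},
\begin{equation}\label{hlk}
[f]_k^p=\cE(f)\qquad\text{for }k=\rho_K^{n+ps}.
\end{equation}
If $|\fpp f|=0$, then $\cE(f)=\infty$. In both cases, $\cA(f)\le\cE(f)$. The next result shows that the two energies are not comparable.

\begin{proposition}\label{example}
Let $u\in C_c^\infty(\R^n)$ be non-zero, $\varepsilon_j=j^{-s}\log j$ and $f_j(x)=(1+\varepsilon_j\sin jx_1)\,u(x)$. Then $f_j\to u$ in $L^q(\R^n)$ and
\[
\limsup_{j\to\infty}\cA(f_j)\le\cA(u),\qquad\lim_{j\to\infty}\cE(f_j)=\infty.
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $u$, and $j$ is large. From
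\[
\|f_j(\cdot+z)-f_j\|_p\lesssim|z|+j\varepsilon_j|z_1|
\]
we get $|P_\lambda f_j|\gtrsim\lambda^{n/p}/(j\varepsilon_j)$. Fix $L>2\|u\|_p$. The levels $\lambda\le(L\varepsilon_j)^p$ contribute to $\cA(f_j)$ at most a constant times $(j\varepsilon_j)^{ps/n}(L\varepsilon_j)^{p(1-s)}$, which tends to $0$ because $n\ge2$. For larger $\lambda$, the triangle inequality gives $P_\lambda f_j\supseteq P_{\mu\lambda}u$ with $\mu=(1-2\|u\|_p/L)^p$. So these levels contribute at most $\cA(u)/\mu$. Letting $L\to\infty$ proves the claim on $\cA$.

Let $v_j=u\sin jx_1$. Then
\[
\|\xi\|_{\fpp(\varepsilon_jv_j)}^{ps}=(\log j)^p\int_0^\infty t^{-ps-1}\|v_j(\cdot+t\xi/j)-v_j\|_p^p\d t,
\]
and the last norm tends to a positive multiple of $|\sin(t\xi_1/2)|$. By Fatou's lemma and Minkowski's inequality, $\|\xi\|_{\fpp f_j}\to\infty$ whenever $\xi_1\ne0$. The sets $\fpp f_j$ are uniformly bounded, since the $f_j$ have a common compact support and $\|f_j\|_p\gtrsim1$. Hence $|\fpp f_j|\to0$.
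\end{proof}

\section{P\'olya--Szeg\H o Inequalities for Almost Periods}

Let $f\in L^q(\R^n)$ be non-negative and let $k$ be a kernel. We write
\[
A_a=\{f>a\},\qquad M_t=\{k>t^{-n-ps}\}.
\]
Note that $M_t=-M_t$ and $M_t^\star=t\B$.

\begin{proposition}\label{ps}
With $c_1=2p(p-1)(n+ps)$,
\begin{equation}\label{ident}
[f]_k^p=[f^\star]^p+c_1\int_0^\infty\!\!\int_0^b\!\int_0^\infty\cR(A_b,A_a,M_t)\,\frac{(b-a)^{p-2}}{t^{n+ps+1}}\d t\d a\d b.
\end{equation}
Consequently, $[f^\star]^p\le\cA(f)$ for every non-zero $f\in L^q(\R^n)$.
\end{proposition}

\begin{proof}
For $0\le v\le u$ we have $(u-v)^p=p(p-1)\iint_{v\le a<b<u}(b-a)^{p-2}\d a\d b$. Moreover, $k=(n+ps)\int_0^\infty1_{M_t}\,t^{-n-ps-1}\d t$. By Tonelli's theorem,
\[
[f]_k^p=c_1\int_0^\infty\!\!\int_0^b\!\int_0^\infty\big(|A_b||M_t|-I(A_b,A_a,M_t)\big)\frac{(b-a)^{p-2}}{t^{n+ps+1}}\d t\d a\d b.
\]
The first factor of the integrand is the sum of $\cR(A_b,A_a,M_t)$ and of the corresponding factor for $f^\star$ and $|z|^{-n-ps}$. Both are non-negative, so \eqref{ident} follows. The last claim follows from Lemma \ref{kernel} and $[\,|f|\,]_k\le[f]_k$.
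\end{proof}

The integration over $\lambda$ in the definition of $\cA$ is essential here. For the indicator function of a convex body, the bounded sets $P_\lambda f$ are its convolution bodies (see \cite{Schm}), and Haddad \cite{Haddad} showed that in the plane their individual volumes are not maximized by ellipses.

\section{Symmetric Almost Extremal Functions}

Set $\gamma=(p-1)/(n-ps)$. By a dilation of $g$ we mean a function $\tau^{n/q}g(\tau\,\cdot)$ with $\tau>0$.

\begin{proposition}\label{radial}
There are constants $\delta_0>0$ and $\Lambda\ge1$ with the following property. Let $g\ge0$ be symmetric decreasing with $\|g\|_q=1$ and $\sigma[g]^p\le1+\delta$, where $0<\delta\le\delta_0$. After a suitable dilation of $g$, the radius $r(a)$ of $\{g>a\}$ satisfies
\begin{equation}\label{low}
r(a)\asymp a^{-\gamma}\quad\text{and}\quad\|\min\{g,a\}\|_q^p\lesssim a\qquad\text{for }\Lambda\delta\le a\le1,
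\end{equation}
and
\begin{equation}\label{high}
\|(g-\Lambda)_+\|_q^p\lesssim\delta.
\end{equation}
\end{proposition}

\begin{proof}
Since $[\min\{g,a\}]^p+[(g-a)_+]^p\le[g]^p$, inequality \eqref{sob} gives
\begin{equation}\label{split}
\|\min\{g,a\}\|_q^p+\|(g-a)_+\|_q^p\le1+\delta.
\end{equation}
The function $\psi(a)=\int g^{q-1}\min\{g,a\}\d x$ is concave and increases continuously from $0$ to $1$. Its right derivative satisfies
\[
\psi'(a)=\int_{\{g>a\}}g^{q-1}\d x,\qquad m(a):=\psi(a)-a\psi'(a)=\int_{\{g\le a\}}g^q\d x.
\]
By H\"older's inequality, the two norms in \eqref{split} are at least $\psi(a)$ and $1-\psi(a)$, respectively. Therefore
\begin{equation}\label{two}
\|\min\{g,a\}\|_q^p\le\delta+p\,\psi(a),\qquad\|(g-a)_+\|_q^p\le\delta+p\,(1-\psi(a)).
\end{equation}

\emph{Step 1: the upper bounds.}
Let $\kappa=q/p-1>0$, and fix $\varepsilon_0\in(0,\frac12)$ with $(p+1)^{1+\kappa}\varepsilon_0^\kappa\le\frac12$. Dilate $g$ so that $\psi(1)=\varepsilon_0$. For $\delta/\varepsilon_0\le a\le1$, concavity gives $\psi(a)\ge\varepsilon_0a\ge\delta$. As $m(a)\le\|\min\{g,a\}\|_q^q$, we get from \eqref{two} that
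\[
1-\frac{a\psi'(a)}{\psi(a)}\le(p+1)^{1+\kappa}\psi(a)^\kappa\le\frac12.
\]
Integration gives $\psi(a)\le\varepsilon_0a^{1/2}$. So the middle term is at most $a^{\kappa/2}/2$, and a second integration gives $\psi(a)\le e^{1/\kappa}\varepsilon_0a$. Hence
\begin{equation}\label{upper}
a^pr(a)^{n-ps}\lesssim\|\min\{g,a\}\|_q^p\lesssim a\qquad\text{for }\delta/\varepsilon_0\le a\le1.
\end{equation}

\emph{Step 2: the lower bound.}
Let $4\delta/\varepsilon_0\le a\le1$ and $r=r(a)$. By \eqref{upper}, we have $g(x)^{p-1}\lesssim|x|^{ps-n}$ on $\{a<g\le1\}$. On $\{g>1\}$ we have $g^{p-1}\le g^q$. Thus
\[
\int_{\{g>a\}}g^{p-1}\d x\lesssim(1+r)^{ps}.
\]
Fix a smooth function $\eta$ with $1_{\B}\le\eta\le1_{2\B}$. For $R\ge2(1+r)$, consider
\[
u=(g-a)_++4a\,\eta(\cdot/R).
\]
Since $a\psi'(a)\ge\psi(a)/2$,
\[
\|u\|_q\ge\int g^{q-1}u\d x\ge1-\psi(a)+4a\psi'(a)\ge1+\varepsilon_0a.
\]
If $x,y\in R\B$, only the first summand of $u$ contributes to $u(x)-u(y)$. If $x,y\notin\{g>a\}$, only the second one does. In the remaining case we may assume that $g(x)>a$ and $|y|>R$, and then $|u(x)-u(y)|^p\le(g(x)-a)^p+Ca\,g(x)^{p-1}$. Consequently,
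\[
1+\varepsilon_0a\le\sigma[u]^p\le1+\delta+Ca^pR^{n-ps}+Ca\,(1+r)^{ps}R^{-ps}.
\]
Choose $R$ to be a constant multiple of $1+r$, so large that the last term is at most $\varepsilon_0a/4$. As $\delta\le\varepsilon_0a/4$, we find $1+r(a)\gtrsim a^{-\gamma}$. Hence there is a constant $a_0\in(0,1]$ with $r(a)\gtrsim a^{-\gamma}$ for $4\delta/\varepsilon_0\le a\le a_0$.

\emph{Step 3: the high levels.}
Let $\varepsilon\in(0,\varepsilon_0)$ be a constant to be chosen. H\"older's inequality on $\{g>a\}$ gives $1-\psi\le(1-m)^{1-1/q}\|(g-a)_+\|_q$. If $\varepsilon\le\psi(a)\le1-\varepsilon$, then \eqref{split} therefore implies
\[
m^{p/q}+(1-\psi)^p(1-m)^{p/q-p}\le1+\delta.
\]
The left side is continuous on the compact set $\{0\le m\le\psi,\ \varepsilon\le\psi\le1-\varepsilon\}$. For $m=\psi$, it equals $\psi^{p/q}+(1-\psi)^{p/q}>1$. So, for small $\delta_0$, we have $a\psi'(a)=\psi(a)-m(a)\ge c(\varepsilon)>0$ as long as $\varepsilon\le\psi(a)\le1-\varepsilon$. For $b=e^{1/c(\varepsilon)}$ it follows that
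\[
\|(g-b)_+\|_q^q\le1-\psi(b)\le\varepsilon.
\]

We finish with De Giorgi's iteration. Set $b_j=(2-2^{-j})b$ and $Y_j=\|(g-b_j)_+\|_q^p$. On $\{g>b_{j+1}\}$ we have $g\le2^{j+2}(g-b_j)$. So \eqref{two} gives
\[
Y_{j+1}\le\delta+p\,2^{(j+2)q}\,Y_j^{1+\kappa}.
\]
Suppose that $\|(g-2b)_+\|_q^p>2\delta$. Then all $Y_j$ exceed $2\delta$, and hence $Y_{j+1}\le2p\,2^{(j+2)q}Y_j^{1+\kappa}$. If $\varepsilon$ is small in terms of $p$ and $q$, induction gives $Y_j\le2^{-jq/\kappa}Y_0\to0$, a contradiction. Thus $\|(g-2b)_+\|_q^p\le2\delta$.

A further dilation by a constant factor moves the level $a_0$ to $1$, and the proposition follows.
\end{proof}

\section{The Remainder Term: Proof of Theorem \ref{stab}}\label{sec_stab}

\begin{proposition}\label{core}
Let $f\ge0$ with $\|f\|_q=1$, and let $k$ be a kernel such that $\sigma[f]_k^p\le1+\delta$. If $\delta>0$ is sufficiently small, then, after a transformation \eqref{cov},
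\[
\int_{\R^n}|f^q-(f^\star)^q|\d x\lesssim\sqrt\delta.
\]
\end{proposition}

\begin{proof}
By \eqref{sob} and \eqref{ident}, we have $\sigma[f^\star]^p\le1+\delta$ and
\begin{equation}\label{budget}
\int_0^\infty\!\!\int_0^b\!\int_0^\infty\cR(A_b,A_a,M_t)\,\frac{(b-a)^{p-2}}{t^{n+ps+1}}\d t\d a\d b\lesssim\delta.
\end{equation}
After a dilation, \eqref{low} and \eqref{high} hold for $g=f^\star$. We have to estimate
\begin{equation}\label{goal}
\int_{\R^n}|f^q-(f^\star)^q|\d x=q\int_0^\infty a^{q-1}\,|A_a\sd A_a^\star|\d a.
\end{equation}
Let $N\ge0$ be the largest integer with $2^{-N-4}\ge\Lambda\delta$. By \eqref{low} and \eqref{high}, the levels $a\le2^{-N-4}$ and $a\ge2\Lambda$ contribute to \eqref{goal} at most
\[
2\,\|\min\{g,2^{-N-4}\}\|_q^q+2^{q+1}\|(g-\Lambda)_+\|_q^q\lesssim\delta,
\]
whatever the position of $f$.

\emph{Step 1: one ellipsoid for each scale.}
For $0\le j\le N$, set
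\[
I_j=(2^{-j-1},2^{-j}],\quad J_j=(2^{-j-4},2^{-j-2}],\quad R_j=2^{\gamma j},\quad\varepsilon_j=\sqrt{2^j\delta}.
\]
By \eqref{low}, we have $r\asymp R_j$ on $I_j\cup J_j$. Fix a constant $c_0>0$ such that $r\ge2c_0R_j$ on $I_j$, and let $T_j(a)=[r(a),r(a)+c_0R_j]$. For $b\in I_j$, $a\in J_j$ and $t\in T_j(a)$, we have
\[
r(b)\le r(a)\le t\le r(a)+r(b)/2.
\]
So $(r(b),r(a),t)$ is $\varepsilon$-admissible for a constant $\varepsilon>0$. On this set of triples $(b,a,t)$, the weight in \eqref{budget} is constant up to bounded factors, and its integral is comparable to $2^{-jp}R_j^{-n-ps}=2^{-j}R_j^{-2n}$. Hence the mean of $\cR(A_b,A_a,M_t)$ over the set is $\lesssim\varepsilon_j^2R_j^{2n}$.

Choose $b_j\in I_j$ such that the mean of $\cR(A_{b_j},A_a,M_t)$ over $(a,t)$ satisfies the same bound. Then choose one pair $(a_j,t_j)$ with
\begin{equation}\label{good}
\cR(A_{b_j},A_{a_j},M_{t_j})\lesssim\varepsilon_j^2R_j^{2n}.
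\end{equation}
Let $E_j=x_j+D_j$ be the ellipsoid that Lemma \ref{conc} gives for this triple. For any other pair $(a,t)$, let $F$ be the ellipsoid that it gives for $(A_{b_j},A_a,M_t)$. Both $E_j(r(b_j))$ and $F(r(b_j))$ approximate $A_{b_j}$. This bounds $d_{r(b_j)}(E_j,F)$, and \eqref{scale} yields
\[
|A_a\sd E_j(r(a))|+|M_t\sd tD_j|\lesssim\varepsilon_jR_j^n+\cR(A_{b_j},A_a,M_t)^{1/2}.
\]
Taking means, we obtain
\begin{equation}\label{mean}
\frac{2^j}{R_j}\int_{J_j}\int_{T_j(a)}\big(|A_a\sd E_j(r(a))|+|M_t\sd tD_j|\big)\d t\d a\lesssim\varepsilon_jR_j^n.
\end{equation}
After a volume-preserving transformation \eqref{cov}, we may assume that $E_0=\B$.

\emph{Step 2: chaining.}
For $i<N$, the intervals $J_i$ and $J_{i+1}$ overlap in an interval of length $2^{-i-4}$. Averaging the triangle inequality over this interval, we get $d_{R_i}(E_i,E_{i+1})\lesssim\varepsilon_i$ from \eqref{mean} and \eqref{scale}. The radii $R_i$ increase, so \eqref{scale} gives
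\[
d_{R_j}(\B,E_j)\le\sum_{i<j}d_{R_j}(E_i,E_{i+1})\lesssim\sum_{i<j}\varepsilon_i\lesssim\varepsilon_j.
\]
Combining this with \eqref{mean} and using $q-n\gamma=q/p$, we find
\[
\int_{J_j}a^{q-1}|A_a\sd A_a^\star|\d a\lesssim2^{-jq}R_j^n\varepsilon_j=2^{-j(q/p-1/2)}\sqrt\delta.
\]
These bounds are summable. Hence the levels $2^{-N-4}<a\le1/4$ contribute $\lesssim\sqrt\delta$ to \eqref{goal}.

\emph{Step 3: the levels between $1/4$ and $2\Lambda$.}
Here the level sets may be arbitrarily small, and Theorem \ref{christ} does not apply uniformly. By \eqref{budget}, \eqref{mean} for $j=0$ and Markov's inequality, there is $a\in(\frac1{16},\frac18]$ such that, with $\beta=r(a)\asymp1$ and $T=[\beta,\beta+c_0]$,
\[
\int_T\big(|A_a\sd\beta\B|+|M_t\sd t\B|\big)\d t\lesssim\sqrt\delta,\qquad\int_{1/4}^{2\Lambda}e(b)\d b\lesssim\delta,
\]
where $e(b)=\int_T\cR(A_b,A_a,M_t)\d t$. Set
\[
V=\int_T1_{A_a}*1_{M_t}\d t,\qquad V_0=\int_T1_{\beta\B}*1_{t\B}\d t.
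\]
Then $\|V-V_0\|_\infty\lesssim\sqrt\delta$, and $V_0$ is a non-increasing function of $u=|x|$. If $0<u\le\beta$ and $0\le t-\beta\le u/2$, then $\ell\ge3\beta/4$ in \eqref{heron}. Therefore $-V_0'(u)\gtrsim u$ for $0<u\le\beta$.

Let $b\ge1/4$, so that $r(b)\le\beta$, and write $w(b)=|A_b\sd A_b^\star|$. Since $|A_b|=|A_b^\star|$,
\begin{align*}
\int_{A_b^\star}V_0\d x-\int_{A_b}V_0\d x&=\int_{A_b\sd A_b^\star}|V_0-V_0(r(b))|\d x\\
&\gtrsim\int_{A_b^\star\setminus A_b}\big(r(b)^2-|x|^2\big)\d x\gtrsim w(b)^2.
\end{align*}
In the last step we used that, because $n\ge2$, the set $\{x:0\le r(b)^2-|x|^2<\lambda\}$ has volume $\lesssim r(b)^{n-2}\lambda\lesssim\lambda$. By the Riesz inequality, $\int_{A_b^\star}V\d x\le\int_{A_b^\star}V_0\d x$. Hence
\[
e(b)=\int_{A_b^\star}V_0\d x-\int_{A_b}V\d x\ge\int_{A_b^\star}V\d x-\int_{A_b}V\d x\ge c\,w(b)^2-C\sqrt\delta\,w(b).
\]
Thus $w(b)\lesssim\sqrt\delta+\sqrt{e(b)}$. By the Cauchy--Schwarz inequality, the remaining levels also contribute $\lesssim\sqrt\delta$ to \eqref{goal}.
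\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\|f\|_q=1$ and $\cA(f)<\infty$. By \eqref{sob} and Proposition \ref{ps}, we have $\sigma\cA(f)\ge1$. It suffices to show that $\asym(f)\lesssim\sqrt\delta$ for every $\delta>\sigma\cA(f)-1$. Since $\asym(f)\le2$, we may assume that $\delta$ is small.

Lemma \ref{kernel} gives a kernel $k$ with $\sigma[f]_k^p\le1+\delta$. From $[f_+]_k^p+[f_-]_k^p\le[f]_k^p$, \eqref{ident} and \eqref{sob}, we obtain $\|f_+\|_q^p+\|f_-\|_q^p\le1+\delta$. Changing the sign of $f$, we may assume that $\mu=\|f_-\|_q^q\le1/2$. Then
\[
1+\delta\ge(1-\mu)^{1-\theta}+\mu^{1-\theta}\ge1+(2^\theta-1)\mu.
\]
So $|f|^{q-1}f$ and $|f|^q$ have $L^1$ distance $2\mu\lesssim\delta$. Proposition \ref{core}, applied to $|f|$, now proves \eqref{rem}.

We turn to the exponent. Let $h$ be a symmetric decreasing extremal function with $\|h\|_q=1$. Choose $\eta\in C_c^\infty((0,\infty))$ that is positive on an open interval of radii on which $h$ is not constant. From now on, constants may depend on $h$ and $\eta$. Let $\zeta$ and $\chi$ be the real and imaginary parts of $\eta(|x|)(x_1+ix_2)^3$. The vector field $X=(\partial_2\chi,-\partial_1\chi,0,\dots,0)$ is divergence free, and $\langle X(x),x\rangle=3\zeta(x)$. Let $\Phi_\tau$ be its flow and $f_\tau=h\circ\Phi_\tau^{-1}$, so that $f_\tau^\star=h$. The function
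\[
\tau\mapsto[f_\tau]^p=\int_{\R^n}\int_{\R^n}\frac{|h(x)-h(y)|^p}{|\Phi_\tau(x)-\Phi_\tau(y)|^{n+ps}}\d x\d y
\]
is smooth and has a minimum at $0$. Hence $\sigma[f_\tau]^p\le1+C\tau^2$, and it remains to show that $\asym(f_\tau)\gtrsim\tau$ for small $\tau>0$.

The radial derivative $\partial_r(h^q)$ is a non-positive measure, finite near the support of $X$. So $\|f_\tau^q-h^q\|_1\lesssim\tau$, and integration by parts gives
\begin{equation}\label{mom}
\int\zeta f_\tau^q\d x=c_2\tau+O(\tau^2),\qquad c_2=-3\int\frac{\zeta^2}{|x|}\,\partial_r(h^q)>0.
\end{equation}
Suppose that $\|f_\tau^q-h^q\circ\phi^{-1}\|_1\le\tau$, where $\phi(x)=x_0+Qx$ preserves volume. As $h$ is radial, we may take $Q$ symmetric and positive definite. Applying \eqref{ell} to the level sets of $h$, we get $|x_0|+\|Q-\id\|\lesssim\tau$. Therefore
\[
\int\zeta\,(h^q\circ\phi^{-1})\d x=\int h^q\,\big(\zeta+\langle\nabla\zeta,x_0+(Q-\id)x\rangle\big)\d x+O(\tau^2).
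\]
The integral on the right vanishes. Indeed, as a function of the polar angle in the $(x_1,x_2)$-plane, the second factor contains only frequencies of modulus between $1$ and $5$. Comparison with \eqref{mom} gives $\|f_\tau^q-h^q\circ\phi^{-1}\|_1\gtrsim\tau$, as required.
\end{proof}

\section{Extremal Functions: Proof of Theorem \ref{main}}

The first inequality in \eqref{new} follows from \eqref{sob} and Proposition \ref{ps}, and the second one from \eqref{hlk} and Lemma \ref{kernel}. The last statement of the theorem follows from Proposition \ref{example}, applied to functions $u$ that are almost extremal in \eqref{sob}.

If $h$ is extremal, then $\|h\|_q^p\le\sigma\cA(h)\le\sigma[h]^p=\|h\|_q^p$. By affine invariance, every $h\circ\phi$ with $\phi\in\gln$ gives equality as well.

Conversely, let $\|f\|_q^p=\sigma\cA(f)$. Then $f^\star$ is extremal by Proposition \ref{ps}, and $\asym(f)=0$ by Theorem \ref{stab}. So, up to the sign of $f$, there are volume-preserving affine maps $\phi_j$ with $(f^\star\circ\phi_j)^q\to|f|^{q-1}f$ in $L^1(\R^n)$. The $\phi_j$ stay in a compact set, since otherwise a subsequence of these functions would tend to $0$ locally in $L^1$. Passing to a limit, we get $f=f^\star\circ\phi$ with $\phi$ affine. Translates and negatives of extremal functions are extremal, and so the proof of Theorem \ref{main} is complete.

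\begin{corollary}\label{cor}
If $\sigma\cA(f_j)/\|f_j\|_q^p\to1$, then there are $c_j\in\R$ and invertible affine maps $\phi_j$ such that a subsequence of $c_jf_j\circ\phi_j$ converges in $L^q(\R^n)$ to an extremal function. For $p=2$ and $\|f\|_q=1$,
\[
\inf_{h,\phi}\big\||f|^{q-1}f-(|h|^{q-1}h)\circ\phi\big\|_1^2\lesssim\sigma\cA(f)-1,
\]
where $h$ runs through the extremal functions and $\phi$ through $\gln$.
\end{corollary}

\begin{proof}
Let $\|f_j\|_q=1$ and $\sigma\cA(f_j)\le1+\delta_j$ with $0<\delta_j\to0$. Normalize $g_j=f_j^\star$ as in Proposition \ref{radial}. For fixed $a\in(0,1)$ and large $j$, the functions $\min\{(g_j-a)_+,\Lambda\}$ are symmetric decreasing, uniformly bounded and supported in a fixed ball. Their $L^q$ distance from $g_j$ is $\lesssim(a+\delta_j)^{1/p}$. By Helly's selection theorem, a subsequence of $g_j$ converges in $L^q(\R^n)$, and the limit is extremal by Fatou's lemma. The first claim now follows from Theorem \ref{stab} and the inequality $|u-v|^q\lesssim\big||u|^{q-1}u-|v|^{q-1}v\big|$ for $u,v\in\R$.

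For $p=2$, Chen, Frank, and Weth \cite{CFW} proved that $\inf_h[g-h]^2\lesssim\sigma[g]^2-\|g\|_q^2$ for $g\in L^q(\R^n)$ with $[g]<\infty$. Apply this to $g=f^\star$, and use \eqref{sob}, Proposition \ref{ps} and Theorem \ref{stab}. The second claim follows, since $u\mapsto|u|^{q-1}u$ is Lipschitz from bounded subsets of $L^q(\R^n)$ to $L^1(\R^n)$.
\end{proof}

\section{Affine and Euclidean Deficits}\label{sec_eucl}

We conclude with a quantitative form of the equality statement for \eqref{hl}. It shows that every remainder term in \eqref{sob} passes to \eqref{hl} after a linear change of variables. For $p=2$, together with \cite{CFW}, it gives another proof of the lower bound in \cite[Theorem 1.1]{FLZ}.

\begin{theorem}
For non-zero $f\in L^q(\R^n)$ with $[f]<\infty$,
\[
\sigma\cE(f)-\|f\|_q^p\le\inf_{\phi\in\sln}\big(\sigma[f\circ\phi]^p-\|f\|_q^p\big)\lesssim\sigma\cE(f)-\|f\|_q^p.
\]
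\end{theorem}

\begin{proof}
The first inequality follows from \eqref{hl} and the invariance of $\cE$. For the second one, let $\|f\|_q=1$ and $\sigma\cE(f)\le1+\delta$ with $\delta>0$. Let $K$ and $k$ be as in \eqref{hlk}. Polar coordinates give
\begin{equation}\label{ratio}
\frac{[f]^p}{\cE(f)}=\frac1{n\omega_n}\int_{\sn}\rho_K^{-ps}\d\xi.
\end{equation}
By Minkowski's inequality, $\|\cdot\|_K^s$ is subadditive. So the convex hull of $K$ lies in $(n+1)^{1/s}K$, and by John's theorem $K$ contains a centered ellipsoid of volume $\gtrsim1$. Hence $[f\circ\phi]^p\lesssim\cE(f)$ for some $\phi\in\sln$, as was shown in \cite{BG} (see \cite{FLZ} for this argument when $p=2$). We may therefore assume that $\delta$ is small.

Apply Step 1 of the proof of Proposition \ref{core} to $|f|$ and $k$, with $j=0$. After a transformation \eqref{cov}, it provides sets $A$, $B$ and $M=tK$ with $\varepsilon$-admissible radii comparable to $1$. They satisfy $\cR(A,B,M)\lesssim\delta$ by \eqref{good}, and each differs from its Schwarz symmetral by a set of volume $\lesssim\sqrt\delta$. Put $W(z)=|A\cap(B+z)|$ and $W_0(z)=|A^\star\cap(B^\star+z)|$, so that $\|W-W_0\|_\infty\lesssim\sqrt\delta$. By the Riesz inequality,
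\[
\cR(A,B,M)\ge\int_{M^\star}W\d z-\int_MW\d z\ge\int_{M\sd M^\star}|W_0-W_0(t)|\d z-C\delta.
\]
The radial function $W_0$ is non-increasing. By \eqref{heron} and admissibility, $-W_0'\gtrsim1$ on an interval of fixed length centered at $t$. Therefore
\begin{equation}\label{sq}
\int_{K\sd\B}\min\big\{1,\big||z|-1\big|\big\}\d z\lesssim\delta.
\end{equation}

Since $|K\sd\B|$ is small, $K$ meets $z-K$ for every $z\in\B$. Subadditivity then gives $\rho_K\ge2^{-1/s}$ on $\sn$. For $\rho\ge2^{-1/s}$,
\[
\rho^{-ps}-1+\theta(\rho^n-1)\lesssim\Big|\int_1^\rho\min\{1,|u-1|\}\,u^{n-1}\d u\Big|,
\]
because both sides are of order $(\rho-1)^2$ near $1$ and of order $\rho^n$ at infinity. Insert $\rho=\rho_K(\xi)$ and integrate over $\sn$. By $|K|=\omega_n$, \eqref{ratio} and \eqref{sq}, we obtain $[f]^p\le(1+C\delta)\,\cE(f)$ in the chosen position. Translations, reflections and dilations do not change the quotient \eqref{ratio}, so the theorem follows.
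\end{proof}

\end{document}
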